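\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Diag}{\operatorname{Diag}}

\title{Sampling with Barriers: A Short Proof via a Gradient Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gatmiry, Kelner and Vempala showed that Riemannian Hamiltonian Monte Carlo (RHMC), run with a hybrid of the Lewis weights and logarithmic barriers, samples a polytope with $m$ inequalities in $\R^n$ in $\tilde O(m^{1/3}n^{4/3})$ steps. We give a short proof of their theorem, for all the Gibbs distributions that it covers. One Gaussian integration by parts shows that a step of RHMC halves the gradient of a test function, up to a term that is paid for by the drop in its variance. Together with a Poincar\'e inequality, this gives a spectral gap. The proof needs no transition densities, curvature tensors or conductance, and it uses one derivative of the barrier fewer than the original. It also allows longer steps, which improves the bound to $\tilde O(m^{1/3}n^{7/6})$.
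\end{abstract}

\tableofcontents

\section{Introduction}

A barrier function gives a polytope a geometry in which the boundary is infinitely far away. A random walk that follows this geometry can sample the polytope without first rounding it. Its mixing time depends on how well connected the polytope is in the barrier's metric, and on how long a step the walk can take.

Gatmiry, Kelner and Vempala~\cite{GKV} designed a barrier that does well on both counts, and proved that RHMC with this barrier mixes in $\tilde O(m^{1/3}n^{4/3})$ steps. Here and below, $\tilde O$ hides powers of $\log m$. In this paper we prove their theorem in a few pages. Beyond textbook analysis, we rely only on the Brascamp--Lieb inequality and Gaussian concentration. Everything we need about Lewis weights is proved here.

\subsection{Background and Related Work}

Polynomial-time sampling of convex bodies goes back to Dyer, Frieze and Kannan~\cite{DFK}. Kannan and Narayanan~\cite{KN} brought barriers into the subject with the Dikin walk, which mixes in $O(mn)$ steps from a warm start. Lee and Vempala replaced its straight steps by geodesics~\cite{LV17} and then by Hamiltonian curves~\cite{LV18}, reaching $\tilde O(mn^{2/3})$. The factor $m$ in these bounds comes from the logarithmic barrier. In~\cite{GKV} it was reduced to $m^{1/3}n^{2/3}$ by mixing in the Lewis weights barrier of Lee and Sidford~\cite{LS}.

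Both analyses of RHMC compare the transition densities from two nearby points. The density involves the Jacobian determinant of the Hamiltonian map, so the comparison leads to derivatives of the curvature and of the drift, and to five derivatives of the barrier. In~\cite{GKV} these derivatives are expanded and bounded term by term. Some starting points must also be discarded, which calls for $s$-conductance.

More recent progress concerns other chains (Table~\ref{tab}). Chen and Kook~\cite{CK} and Lu~\cite{Lu} proved $\tilde O(n^2)$ bounds for weighted Dikin walks. Gu, Shi, Tian and Yang~\cite{GSTY} gave a proximal sampler that takes $\tilde O(m)$ iterations. We know of no other proof of the theorem of~\cite{GKV}.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|c|}
\hline
Year & Algorithm & Steps\\
\hline\hline
2009 \cite{KN} & Dikin walk & $mn$\\ \hline
2017 \cite{LV17} & Geodesic walk & $mn^{3/4}$\\ \hline
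2018 \cite{LV18} & RHMC, log barrier & $mn^{2/3}$\\ \hline
2023 \cite{GKV} & RHMC, hybrid barrier & $m^{1/3}n^{4/3}$\\ \hline
2026 \cite{CK,Lu} & Weighted Dikin walk & $n^2$\\ \hline
2026 \cite{GSTY} & Proximal sampler, log barrier & $m$\\ \hline
This paper & RHMC, hybrid barrier & $m^{1/3}n^{7/6}$\\ \hline
\end{tabular}
\caption{Steps needed to sample a polytope uniformly from a warm start, up to logarithmic factors. As in~\cite{GKV}, we count an exact solution of Hamilton's equations as one step.}
\label{tab}
\end{table}

\subsection{Background on Riemannian Hamiltonian Monte Carlo}

Let $\cP=\{x\in\R^n: Ax>b\}$ be nonempty and bounded, where $A$ has nonzero rows $a_1,\dots,a_m$. Thus $A$ has rank $n$ and $m>n$. Let $\phi$ be a smooth function on $\cP$ with $g=\nabla^2\phi\succ0$, and let $\alpha\ge0$. The target distribution $\pi$ has density proportional to $e^{-\alpha\phi}$. RHMC~\cite{GC,LV18} uses the Hamiltonian
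\[
H(x,q)=U(x)+\tfrac12 q^\top g(x)^{-1}q,\qquad U\triangleq\alpha\phi+\tfrac12\log\det g .
\]
Put $\Gamma(u,y)\triangleq g^{-1}\D g[u]\,y$. This is symmetric in $u$ and $y$ because $g$ is a Hessian. In terms of the velocity $v=g^{-1}q$, Hamilton's equations read
\begin{equation}\label{eq:ode}
\dot x=v,\qquad \dot v=-\tfrac12\Gamma(v,v)-g^{-1}\nabla U .
\end{equation}
A step of size $\delta$ from $x$ draws $v_0\sim\mathcal N(0,g(x)^{-1})$, solves~\eqref{eq:ode} with $x_0=x$, and moves to $x_\delta$. Solutions exist for all time (Lemma~\ref{lem:U}). We write $\cT f(x)=\E f(x_\delta)$ for the Markov operator.

The flow preserves $H$ and Lebesgue measure, and $H$ is even in $q$. So $(x_0,q_0)\mapsto(x_\delta,-q_\delta)$ is an involution that preserves the measure $e^{-H}dx\,dq$, whose $x$-marginal is proportional to $\pi$. Hence $\pi$ is stationary and $\cT$ is self-adjoint on $L^2(\pi)$.

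\subsection{Results}

Let $s=Ax-b$ be the vector of slacks and let $A_x=\Diag(s)^{-1}A$. Let $W$ be the diagonal matrix of $p$-Lewis weights of $A_x$ (Section~\ref{sec:lewis}).

\begin{definition}[Hybrid barrier~\cite{GKV}]
For $p=4-1/\log m$ and $\alpha_0=(m/n)^{2/(p+2)}$, the hybrid barrier is\footnote{Definition~1 of the arXiv version of~\cite{GKV} prints a minus sign before $\log\det$. We use the sign that makes $\phi$ convex, which gives the metric defined in Section~2 of that paper.}
\[
\phi(x)\triangleq\alpha_0\Big(\log\det\big(A_x^\top W^{1-2/p}A_x\big)-\frac nm\sum_{i=1}^m\log s_i\Big).
\]
\end{definition}

\begin{theorem}[Mixing]\label{thm:main}
Let $\phi$ be the hybrid barrier and let $\alpha\ge0$. There is a step size, depending only on $m,n,\alpha$, with the following property. For all $M\ge2$ and $\epsilon\in(0,1)$, RHMC started from a distribution $\pi_0$ with $d\pi_0/d\pi\le M$ is within total variation distance $\epsilon$ of $\pi$ after
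\[
\tilde O\Big(\min\big\{\alpha^{-1}n^{1/2}+m^{1/6}n^{1/3},\ m^{1/3}n^{7/6}\big\}\,\log(M/\epsilon)\Big)
\]
steps. For the uniform distribution ($\alpha=0$) this is $\tilde O(m^{1/3}n^{7/6}\log(M/\epsilon))$.
\end{theorem}

The rate in~\cite[Theorem~1.1]{GKV} is
\[
\min\big\{\alpha^{-1}n^{2/3}+\alpha^{-1/3}n^{5/9}m^{1/9}+m^{1/6}n^{1/3},\ m^{1/3}n^{4/3}\big\},
\]
and it is multiplied by $\log(M/\epsilon)\log M$. So Theorem~\ref{thm:main} implies that theorem for every $\alpha$.

The proof has three ingredients. To state them, define the local norms
\[
\|u\|_x\triangleq\sqrt{u^\top g(x)u},\qquad \|y\|_x^*\triangleq\sqrt{y^\top g(x)^{-1}y},\qquad \|u\|_{x,\infty}\triangleq\|A_xu\|_\infty .
\]

\begin{definition}[Regular barrier]
Let $\kappa\ge2$ and $\nu\ge1$. We call $\phi$ \emph{$(\kappa,\nu)$-regular} if, for all $x\in\cP$ and $u,y,z\in\R^n$,
\begin{gather}
\|u\|_{x,\infty}\le\|u\|_x,\qquad \|\nabla\phi\|_x^*\le\sqrt\nu,\label{eq:reg1}\\
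|\D^3\phi[u,y,z]|\le\kappa\|u\|_{x,\infty}\|y\|_x\|z\|_x,\qquad
|\D^4\phi[u,u,y,z]|\le\kappa^2\|u\|_{x,\infty}^2\|y\|_x\|z\|_x.\label{eq:reg2}
\end{gather}
For such a barrier we set
\begin{equation}\label{eq:R}
\sigma\triangleq(6n\log m)^{1/4},\qquad R\triangleq\big(\kappa^2\sigma^2+\kappa\alpha\sqrt\nu\big)^{1/2}.
\end{equation}
\end{definition}

Condition~\eqref{eq:reg2} is the infinity norm self-concordance introduced in~\cite{GKV}, taken only up to second derivatives of $g$. The first ingredient is due to those authors, and we give it a short proof.

\begin{lemma}[Regularity of the hybrid barrier]\label{lem:regular}
The hybrid barrier is $(\kappa,\nu)$-regular with $\kappa=O(\log^3m)$ and $\nu=3\alpha_0n=O(m^{1/3}n^{2/3})$.
\end{lemma}

Let $\cF$ be the space of $C^1$ functions $f$ on $\cP$ for which $f$ and $\|\nabla f\|_x^*$ are bounded. Write
\[
|\nabla f|(x)\triangleq\|\nabla f(x)\|_x^*,\qquad \cE(f)\triangleq\int|\nabla f|^2\,d\pi .
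\]

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
If $\phi$ is $(\kappa,\nu)$-regular, then $\cE(f)\ge\frac14(\alpha+1/\nu)\Var_\pi f$ for all $f\in\cF$.
\end{lemma}

The third ingredient takes the place of the comparison of transition densities.

\begin{lemma}[Gradient estimate]\label{lem:gradient}
If $\phi$ is $(\kappa,\nu)$-regular and $0<\delta\le1/(100R)$, then $\cT$ maps $\cF$ to itself, and at every point of $\cP$,
\begin{equation}\label{eq:gradient}
|\nabla\cT f|\le\frac1\delta\sqrt{\cT(f^2)-(\cT f)^2}+\frac12\sqrt{\cT(|\nabla f|^2)} .
\end{equation}
\end{lemma}

\subsection{Technical overview}

\paragraph{Approximate aiming.}
Suppose that we move the starting point by a small vector $z$. In~\cite{LV18,GKV} the initial velocity is corrected so that the curve ends at exactly the same point, and the Jacobian of this correction must then be controlled. We simply subtract $z/\delta$ from the velocity. This is a translation of a Gaussian, and it costs the first term of~\eqref{eq:gradient}. The new curve misses the old endpoint, but by at most half the length of $z$ in root mean square, which gives the second term. Bounding the miss takes only Gr\"onwall's inequality for the linearization of~\eqref{eq:ode}.

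Approximate integration by parts, and estimates of the form~\eqref{eq:gradient}, come from the work of Hairer and Mattingly on stochastic PDEs~\cite{HM06,HM08}. Bou-Rabee, Eberle and Zimmer~\cite{BEZ} use such a velocity shift to couple Euclidean HMC. We pass from~\eqref{eq:gradient} to a spectral gap by adding a multiple of $\cE$ to the variance, a device familiar from hypocoercivity~\cite{Villani}; see~\cite{Monmarche} for its use with Euclidean HMC.

\paragraph{Hamiltonian curves.}
The linearized equation is controlled by $\|v\|_{x,\infty}$ and by the acceleration. We split the velocity into a fixed vector of small infinity norm and a remainder measured in the metric. The size of this splitting controls both quantities, and it obeys a scalar inequality $N'\le N^2+R^2$. This works from every starting point, so no exceptional set appears. The quantity $N$ plays the role of the auxiliary function of~\cite{LV18}.

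\paragraph{Lewis weights.}
For $p<4$, Cohen and Peng~\cite{CP} obtain the Lewis weights as the fixed point of a contraction, which in logarithmic coordinates is a contraction in $\ell_\infty$. Differentiating the fixed point equation bounds their derivatives in $\ell_\infty$. The spectral bounds~\eqref{eq:reg2} then need no further calculation, because a symmetric matrix is controlled by its absolute row sums.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} sets up Lewis weights and states the two results that we cite. Section~\ref{sec:barrier} proves Lemma~\ref{lem:regular}. Section~\ref{sec:mixing} deduces Theorem~\ref{thm:main} from the three ingredients. Sections~\ref{sec:smooth} and~\ref{sec:stability} prove Lemma~\ref{lem:gradient}, and Section~\ref{sec:iso} proves Lemma~\ref{lem:poincare}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural and act on vectors entrywise. Constants in $O(\cdot)$ are absolute. For a scalar or vector valued map $G$ on an open subset of $\R^m$, we write $\|\D^kG\|$ for the supremum of $\|\D^kG[h_1,\dots,h_k]\|_\infty$ over $h_1,\dots,h_k\in[-1,1]^m$.

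\subsection{Lewis weights}\label{sec:lewis}

For $\ell\in\R^m$ define
\[
B(\ell)\triangleq\sum_je^{\ell_j}a_ja_j^\top,\qquad
\Psi_i(\ell)\triangleq\log\big(a_i^\top B^{-1}a_i\big),\qquad
\Pi_{ij}\triangleq e^{(\ell_i+\ell_j)/2}a_i^\top B^{-1}a_j .
\]
The matrix $\Pi$ is an orthogonal projection of rank $n$.

\begin{lemma}\label{lem:Psi}
The matrix $Q\triangleq-\D\Psi$ has entries $\Pi_{ij}^2/\Pi_{ii}$ and is stochastic. Moreover $\|\D^k\Psi\|=O(1)$ for $k=1,2,3$.
\end{lemma}

\begin{proof}
We have $\partial_jB^{-1}=-e^{\ell_j}B^{-1}a_ja_j^\top B^{-1}$, which gives the entries of $Q$. Its rows sum to $1$ because $\Pi^2=\Pi$.

Applying one invertible linear map to all the $a_j$ does not change $\Psi$. So we may assume that $B=I$ at the given point. Every derivative of $B$ in directions from $[-1,1]^m$ then lies between $-I$ and $I$. A derivative of $B^{-1}$ of order at most $3$ is a signed sum of $O(1)$ products of such matrices. Hence the corresponding derivative of $a_i^\top B^{-1}a_i$ is $O(\|a_i\|_2^2)$. Since the value of this function is $\|a_i\|_2^2$, the derivatives of its logarithm are $O(1)$.
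\end{proof}

For any $s\in\R^m_{>0}$, the $p$-Lewis weights of $\Diag(s)^{-1}A$ are the positive solution $w$ of
\begin{equation}\label{eq:lewis}
w_i^{2/p}=s_i^{-2}\,a_i^\top B(\ell)^{-1}a_i,\qquad\text{where }\ \ell=(1-2/p)\log w-2\log s .
\end{equation}
Put $\theta\triangleq p/2-1\in(0,1)$ and $L\triangleq1/(1-\theta)=2\log m$. Taking logarithms and multiplying by $\theta$ turns~\eqref{eq:lewis} into
\begin{equation}\label{eq:fixed}
\ell=\theta\Psi(\ell)-p\log s .
\end{equation}
Since $Q$ is stochastic, the right side is a $\theta$-contraction in the infinity norm, and
\begin{equation}\label{eq:inverse}
\|(I+\theta Q)^{-1}\|_{\infty\to\infty}\le L .
\end{equation}
So~\eqref{eq:fixed} has a unique solution $\ell(s)$, which is smooth by the implicit function theorem. By~\eqref{eq:lewis},
\begin{equation}\label{eq:w}
\log w=\ell+\Psi(\ell).
\end{equation}
In other words $w_i=\Pi_{ii}$. It follows that $\sum_iw_i=n$ and that $WQ$ is symmetric.

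\subsection{Two classical inequalities}

\begin{theorem}[Brascamp--Lieb~\cite{BL}; see also~\cite{BoL}]\label{thm:BL}
Let $\mu\propto e^{-V}$ be a probability measure on an open convex set, where $V$ is $C^2$ and $\nabla^2V\succ0$. Every $C^1$ function $h\in L^2(\mu)$ satisfies $\Var_\mu h\le\int\nabla h^\top(\nabla^2V)^{-1}\nabla h\,d\mu$.
\end{theorem}

\begin{theorem}[Gaussian concentration~{\cite[Theorems~5.5 and~5.6]{BLM}}]\label{thm:conc}
Let $Z$ be a $1$-Lipschitz function of a standard Gaussian vector. For all $r\ge0$, we have $\E e^{r(Z-\E Z)}\le e^{r^2/2}$ and $\mathbb P(Z\ge\E Z+r)\le e^{-r^2/2}$.
\end{theorem}

\section{Hybrid barrier metric and self-concordance}\label{sec:barrier}

In this section we prove Lemma~\ref{lem:regular}. We work with the slacks as independent variables: $\phi(x)=F(Ax-b)$, where
\[
F(s)=\alpha_0\Big(\log\det B(\ell(s))-\frac nm\sum_i\log s_i\Big),\qquad s\in\R^m_{>0}.
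\]
Since $\sum_idw_i=0$, we have $d\log\det B=\sum_iw_i\,d\ell_i=-2\sum_iw_i\,ds_i/s_i$. Therefore
\begin{equation}\label{eq:gradF}
\partial_iF=-\frac{\omega_i}{s_i},\qquad\text{where }\ \omega_i\triangleq\alpha_0\Big(2w_i+\frac nm\Big)\ \text{ and }\ \sum_i\omega_i=3\alpha_0n=\nu .
\end{equation}
Also $\alpha_0=O((m/n)^{1/3})$, because $\frac2{p+2}\le\frac13+\frac1{12\log m}$.

Fix $x\in\cP$. Rescaling the inequalities only adds a constant to $\phi$, so we assume that $s=\mathbf 1$ at $x$. Then $A_x=A$. All derivatives in this section are evaluated at this point. Write $\|h\|_\omega^2=\sum_i\omega_ih_i^2$. The first lemma follows the arguments of~\cite{LS} and~\cite{GKV}.

\begin{lemma}[The metric]\label{lem:metric}
For all $u\in\R^n$, we have $\|Au\|_\infty\le\|Au\|_\omega\le\|u\|_x$. In particular, $g\succ0$.
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:fixed} and~\eqref{eq:w} gives $\D w=-pW(I-Q)(I+\theta Q)^{-1}$. The stochastic matrix $Q$ is self-adjoint for the inner product defined by $W$, and its eigenvalues lie in $[-1,1]$. Hence $\D w\preceq0$. By~\eqref{eq:gradF}, $\nabla^2F=\Diag(\omega)-2\alpha_0\D w\succeq\Diag(\omega)$, which is the second inequality.

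For the first, let $h=Au$ and fix $i$. If $w_i\ge1/\alpha_0$, then $\omega_i\ge1$ and so $|h_i|\le\|h\|_\omega$. Otherwise we use Cauchy--Schwarz, \eqref{eq:lewis}, and the bound $w_j^{1-2/p}(n/m)^{2/p}\le w_j+n/m\le\omega_j/\alpha_0$:
\[
h_i^2\le(a_i^\top B^{-1}a_i)(u^\top Bu)=w_i^{2/p}\sum_jw_j^{1-2/p}h_j^2\le\frac1{\alpha_0}\Big(\frac m{n\alpha_0}\Big)^{2/p}\|h\|_\omega^2=\|h\|_\omega^2 .\qedhere
\]
\end{proof}

\begin{lemma}[Entrywise derivative bounds]\label{lem:entrywise}
For $k=1,2,3$ and every $i$, we have $\|\D^k(\partial_iF)\|=O(L^{2k-1})\,\omega_i$.
\end{lemma}

\begin{proof}
Call a map of $s$ \emph{tame} if its $k$th derivative has norm $O(L^{2k-1})$ for $k=1,2,3$. Suppose that the first three derivatives of $G$ have norm $O(1)$ at $\chi(\mathbf 1)$, for some smooth map $\chi$. The chain rule gives $\D^k(G\circ\chi)=\D G\,\D^k\chi+E_k$, where
\[
E_1=0,\qquad\|E_2\|=O(\|\D\chi\|^2),\qquad\|E_3\|=O\big(\|\D\chi\|^3+\|\D\chi\|\,\|\D^2\chi\|\big).
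\]
In particular, $G\circ\chi$ is tame if $\chi$ is.

Take $G=\Psi$ and $\chi=\ell$, and differentiate~\eqref{eq:fixed} $k$ times:
\[
(I+\theta Q)\,\D^k\ell=\theta E_k-p\,\D^k\log s .
\]
By~\eqref{eq:inverse} we get, in turn, $\|\D\ell\|=O(L)$, $\|\D^2\ell\|=O(L^3)$ and $\|\D^3\ell\|=O(L^5)$. So $\ell$ is tame, and by~\eqref{eq:w} so is $\log(w_i/s_i)$. Subtracting its value at $\mathbf 1$ and composing with $\exp$ shows that $w_i(s)/(s_iw_i(\mathbf 1))$ is tame. The function $1/s_i$ is tame too, and the lemma follows from~\eqref{eq:gradF}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
By~\eqref{eq:gradF} and Cauchy--Schwarz, $|\D\phi[u]|\le\sqrt\nu\,\|Au\|_\omega$. So Lemma~\ref{lem:metric} gives~\eqref{eq:reg1}.

For~\eqref{eq:reg2}, let $\|Au\|_\infty\le1$, and let $K$ be one of the symmetric $m\times m$ matrices $\D^3F[Au,\cdot,\cdot]$ and $\D^4F[Au,Au,\cdot,\cdot]$. Apply Lemma~\ref{lem:entrywise}, taking as the last direction the vector of signs of the $i$th row of $K$. This gives $\sum_j|K_{ij}|\le C\omega_i$, with $C=O(L^3)$ in the first case and $C=O(L^5)$ in the second. By Cauchy--Schwarz and symmetry,
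\[
|h^\top Kh'|\le\Big(\sum_{i,j}|K_{ij}|h_i^2\Big)^{1/2}\Big(\sum_{i,j}|K_{ij}|h_j'^{\,2}\Big)^{1/2}\le C\|h\|_\omega\|h'\|_\omega .
\]
Taking $h=Ay$ and $h'=Az$ and using Lemma~\ref{lem:metric}, we obtain~\eqref{eq:reg2} with $\kappa=O(L^3)$.
\end{proof}

\section{Bounding the spectral gap and mixing time}\label{sec:mixing}

We now combine Lemmas~\ref{lem:poincare} and~\ref{lem:gradient}, whose proofs come later, into a bound for any regular barrier. Let $\|\cdot\|_\pi$ be the norm of $L^2(\pi)$.

\begin{theorem}[Spectral gap]\label{thm:gap}
Let $\phi$ be $(\kappa,\nu)$-regular, let $0<\delta\le1/(100R)$, and put $\gamma=\delta^2(\alpha+1/\nu)/24$. Then $\|\cT f\|_\pi^2\le(1-\gamma)\|f\|_\pi^2$ for every $f\in L^2(\pi)$ of mean zero.
\end{theorem}

\begin{proof}
The space $\cF$ is dense in $L^2(\pi)$ and contains the constants, so we may assume that $f\in\cF$. Square~\eqref{eq:gradient}, use $(a+b)^2\le2a^2+2b^2$, and integrate. As $\pi$ is stationary,
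\[
\delta^2\cE(\cT f)\le2\big(\|f\|_\pi^2-\|\cT f\|_\pi^2\big)+\tfrac12\delta^2\cE(f).
\]
In terms of $\cV(f)\triangleq2\|f\|_\pi^2+\delta^2\cE(f)$, this says that $\cV(\cT f)\le\cV(f)-\frac12\delta^2\cE(f)$.

Let $\lambda=(\alpha+1/\nu)/4$, and note that $\lambda\le R^2\le\delta^{-2}$. Lemma~\ref{lem:poincare} gives $\cV(f)\le3\cE(f)/\lambda$. Therefore $\cV(\cT f)\le(1-\gamma)\cV(f)$. We can iterate this, because $\cT f$ is again in $\cF$ and has mean zero.

Now let $\|f\|_\pi=1$. Since $\cT$ is self-adjoint, the spectral theorem and Jensen's inequality give
\[
\|\cT f\|_\pi^{2k}\le\|\cT^kf\|_\pi^2\le(1-\gamma)^k\,\cV(f).
\]
Take $k$th roots and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa$ and $\nu$ from Lemma~\ref{lem:regular}, and let $\delta=1/(100R)$. The function $f=d\pi_0/d\pi-1$ has mean zero, and $\|f\|_\pi^2\le M$. By self-adjointness, the distribution $\pi_k$ after $k$ steps has density $1+\cT^kf$ with respect to $\pi$. Hence
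\[
d_{TV}(\pi_k,\pi)\le\|\cT^kf\|_\pi\le\sqrt M\,e^{-\gamma k/2},
\]
which is at most $\epsilon$ once $k\ge2\gamma^{-1}\log(M/\epsilon)$. By~\eqref{eq:R},
\[
\frac1\gamma=O\Big(\frac{\kappa^2\sqrt{n\log m}+\kappa\alpha\sqrt\nu}{\alpha+1/\nu}\Big)
=\tilde O\Big(\sqrt n\,\min\{\alpha^{-1},\nu\}+\sqrt\nu\Big).
\]
Since $\sqrt\nu\le\sqrt n\,\nu$ and $\nu=O(m^{1/3}n^{2/3})$, this is the stated bound.
\end{proof}

Theorem~\ref{thm:gap} holds for every smaller step as well. With the shorter steps of~\cite{GKV}, for which $\delta^{-2}$ is $n^{2/3}+(n\alpha\sqrt{\alpha_0})^{2/3}+\alpha\sqrt{\alpha_0n}$ up to logarithmic factors, it returns the rate stated there. It also applies to the logarithmic barrier, which is $(3,m)$-regular, and gives the rate $\tilde O(m\sqrt n)$ for the uniform distribution.

\section{Smoothness of Hamiltonian curves}\label{sec:smooth}

In this section and the next, $\phi$ is any $(\kappa,\nu)$-regular barrier and $0<\delta\le1/(100R)$. When the point is clear, we write $\|\cdot\|$ and $\|\cdot\|_\infty$ for $\|\cdot\|_x$ and $\|\cdot\|_{x,\infty}$. Norms along a curve are locally Lipschitz in $t$, and inequalities for their derivatives are meant almost everywhere. By~\eqref{eq:reg1} and~\eqref{eq:reg2},
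\begin{equation}\label{eq:Gamma}
\|\Gamma(u,y)\|\le\kappa\|u\|_\infty\|y\|\le\kappa\|u\|\,\|y\| .
\end{equation}

\subsection{Bounding the potential}

Let $v\sim\mathcal N(0,g(x)^{-1})$. By~\eqref{eq:reg1}, each entry of $A_xv$ is a centered Gaussian of variance at most $1$. So $\E e^{\|v\|_\infty^2/4}\le\sqrt2\,m$, and Jensen's inequality gives $\E\|v\|_\infty^2\le6\log m$. As $\E\|v\|^2=n$, Cauchy--Schwarz yields
\begin{equation}\label{eq:moments}
\E\|v\|_\infty^2\le\E\big[\|v\|_\infty\|v\|\big]\le\sigma^2 .
\end{equation}

\begin{lemma}[Derivatives of the potential]\label{lem:U}
At every point, $\kappa\|g^{-1}\nabla U\|\le R^2$ and $\|g^{-1}\nabla^2U\,z\|\le R^2\|z\|$ for all $z$. Solutions of~\eqref{eq:ode} exist for all time and satisfy $\kappa\|v_t\|\le\kappa\|v_0\|+R^2|t|$.
\end{lemma}

\begin{proof}
As in~\cite{GKV}, we write traces as expectations over $v\sim\mathcal N(0,g^{-1})$:
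\begin{align*}
\D(\log\det g)[z]&=\E\,\D^3\phi[v,v,z],\\
\D^2(\log\det g)[y,z]&=\E\,\D^4\phi[v,v,y,z]-\E\,\Gamma(v,y)^\top g\,\Gamma(v,z).
\end{align*}
By~\eqref{eq:reg2}, \eqref{eq:Gamma} and~\eqref{eq:moments}, these are at most $\kappa\sigma^2\|z\|$ and $2\kappa^2\sigma^2\|y\|\|z\|$ in absolute value. The term $\alpha\phi$ of $U$ contributes at most $\alpha\sqrt\nu\|z\|$ and $\alpha\|y\|\|z\|$. This proves the first two bounds.

Conservation of $H$ gives $\frac d{dt}\frac12\|v_t\|^2=-\D U[v_t]$, and the bound on $\|v_t\|$ follows. Since $|\frac d{dt}\log s_i|\le\|v_t\|$, a solution stays in a compact subset of $\cP\times\R^n$ over any bounded time interval. So it exists for all time.
\end{proof}

\subsection{Bounding variations}

\begin{definition}[Size of a velocity and of a curve]
Let $\rho_x(u)\triangleq\sqrt{\|u\|_{x,\infty}\|u\|_x}$. For a vector $v$ at $x$, and for a solution $(x_t,v_t)$ of~\eqref{eq:ode}, define
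\[
N_x(v)\triangleq\kappa\inf_{u\in\R^n}\big(\rho_x(u)+\|v-u\|_x\big),\qquad
\Lambda\triangleq\max\Big\{R,\ \sup_{0\le t\le\delta}N_{x_t}(v_t)\Big\}.
\]
\end{definition}

The choice $u=0$ shows that $N_x(v)\le\kappa\|v\|$. So Lemma~\ref{lem:U} gives the crude bound
\begin{equation}\label{eq:crude}
\Lambda\le\kappa\|v_0\|+R .
\end{equation}

\begin{lemma}\label{lem:N}
Along a solution of~\eqref{eq:ode}, with $N=N_{x_t}(v_t)$, we have
\[
\kappa\|v_t\|_\infty\le N\qquad\text{and}\qquad\kappa\|\dot v_t\|\le\tfrac12N^2+R^2 .
\]
For a fixed $h\ne0$, the logarithms of $\|h\|_{x_t}$ and $\|h\|_{x_t,\infty}$ change at rate at most $N/2$.
\end{lemma}

\begin{proof}
Write $v_t=u+y$. Since $\|u\|_\infty\le\rho(u)$, we have $\|v_t\|_\infty\le\rho(u)+\|y\|$. By~\eqref{eq:Gamma},
\[
\|\Gamma(v_t,v_t)\|\le\|\Gamma(u,u)\|+2\|\Gamma(u,y)\|+\|\Gamma(y,y)\|\le\kappa\big(\rho(u)+\|y\|\big)^2 .
\]
Taking the infimum over $u$, and using~\eqref{eq:ode} and Lemma~\ref{lem:U}, gives the two displayed bounds. The last claim follows from $|\D^3\phi[v_t,h,h]|\le N\|h\|^2$ and $|\frac d{dt}\log s_i|\le\|v_t\|_\infty\le N/2$.
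\end{proof}

A \emph{variation} $J(t)$ of a solution is the derivative of $x_t$ with respect to $(x_0,v_0)$ in some direction. That direction is then $(J(0),\dot J(0))$. For straight lines we would have $J(\delta)=J(0)+\delta\dot J(0)$. The next lemma bounds the effect of bending.

\begin{lemma}[Variations]\label{lem:variation}
With $\eta=\delta\Lambda$, every variation satisfies
\[
\|J(\delta)\|_{x_\delta}\le e^{4\eta}\Big(\|J(0)+\delta\dot J(0)\|_{x_0}+\tfrac32\eta\big(\eta\|J(0)\|_{x_0}+\delta\|\dot J(0)\|_{x_0}\big)\Big).
\]
\end{lemma}

\begin{proof}
Differentiating $g\dot v=-\frac12\D g[v]v-\nabla U$ with respect to the initial data gives
\[
\ddot J=-\Gamma(v,\dot J)-\Gamma(\dot v,J)-\tfrac12g^{-1}\D^2g[v,v]\,J-g^{-1}\nabla^2U\,J .
\]
By~\eqref{eq:reg2}, \eqref{eq:Gamma} and Lemmas~\ref{lem:U} and~\ref{lem:N}, on $[0,\delta]$ we have
\[
\|\ddot J\|\le\Lambda\|\dot J\|+\big(\tfrac32+\tfrac12+1\big)\Lambda^2\|J\| .
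\]
Let $Y(t)=\Lambda\|J\|_{x_t}+\|\dot J\|_{x_t}$. The change of the norm contributes at most $\Lambda Y/2$ to $Y'$, so
\[
Y'\le\tfrac12\Lambda Y+\Lambda\|\dot J\|+\|\ddot J\|\le4\Lambda Y .
\]
Hence $\|\ddot J(t)\|_{x_t}\le3\Lambda Y(t)\le3\Lambda e^{4\Lambda t}Y(0)$. By Lemma~\ref{lem:N}, $\|\cdot\|_{x_\delta}\le e^{\Lambda(\delta-t)/2}\|\cdot\|_{x_t}$, so $\|\ddot J(t)\|_{x_\delta}\le3\Lambda e^{4\eta}Y(0)$. The lemma follows by taking the norm at $x_\delta$ in Taylor's formula
\[
J(\delta)=J(0)+\delta\dot J(0)+\int_0^\delta(\delta-t)\ddot J(t)\,dt .\qedhere
\]
\end{proof}

\section{Stability of Hamiltonian curves}\label{sec:stability}

We show that a random curve has $\Lambda=O(R)$, with an exponential tail. The gradient estimate then follows from Lemma~\ref{lem:variation}.

\subsection{The size of a random curve}

\begin{lemma}[Stability]\label{lem:stability}
For every $x_0\in\cP$, if $v_0\sim\mathcal N(0,g(x_0)^{-1})$, then $\E e^{\Lambda/R}\le2e^3$.
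\end{lemma}

\begin{proof}
Suppose first that $N_{x_0}(v_0)<2R$. Then we can fix a vector $u$ such that the function
\[
\bar N(t)\triangleq\kappa\big(\rho_{x_t}(u)+\|v_t-u\|_{x_t}\big)
\]
has $\bar N(0)<2R$. Since $N_{x_t}(v_t)\le\bar N(t)$, Lemma~\ref{lem:N} gives
\[
\bar N'\le\tfrac12\bar N^2+\kappa\|\dot v_t\|\le\bar N^2+R^2 ,
\]
where the term $\frac12\bar N^2$ accounts for the change of the norms. While $\bar N\le3R$, it grows at rate at most $10R^2$. So it cannot reach $3R$ before time $1/(10R)>\delta$. Thus $\Lambda\le3R$ in this case.

It remains to treat the event $S=\{N_{x_0}(v_0)\ge2R\}$. Let $r=R/\kappa$, so that $r\ge\sigma\ge n^{1/4}$. The function $N_{x_0}/\kappa$ is $1$-Lipschitz for $\|\cdot\|_{x_0}$, being an infimum of such functions. By the choice $u=v_0$ and~\eqref{eq:moments}, its mean is at most $\sigma\le r$. Theorem~\ref{thm:conc}, applied to this function and to $\|v_0\|$, gives
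\[
\mathbb P(S)\le e^{-r^2/2},\qquad\E e^{2\|v_0\|/r}\le e^{2\sqrt n/r+2/r^2}\le e^{2r+2}.
\]
By~\eqref{eq:crude}, $\Lambda/R\le1+\|v_0\|/r$. So Cauchy--Schwarz yields
\[
\E\big[e^{\Lambda/R}\mathbf 1_S\big]\le e^{2+r-r^2/4}\le e^3 .\qedhere
\]
\end{proof}

\subsection{The gradient estimate}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
Let $X(x,\xi)$ be the endpoint $x_\delta$ of the solution with $x_0=x$ and $v_0=g(x)^{-1/2}\xi$. For $f\in\cF$ let $G=f\circ X$, so that $\cT f(x)=\E\,G(x,\xi)$ with $\xi\sim\mathcal N(0,I)$. By Lemma~\ref{lem:variation} and~\eqref{eq:crude}, the first derivatives of $G$ grow at most exponentially in $\|\xi\|_2$, uniformly for $x$ in a compact set. Hence $\cT f$ is $C^1$, we may differentiate under the expectation, and we may integrate by parts in $\xi$.

Fix $x$. A linear change of coordinates only adds a constant to $U$, so it affects neither the chain nor~\eqref{eq:gradient}. We may therefore assume that $g(x)=I$, and then $v_0=\xi$. Let $z$ be a unit vector, and let $J$ be the variation obtained by moving $(x,\xi)$ in the direction $(z,-z/\delta)$. The chain rule gives $\D_xG[z]-\delta^{-1}\D_\xi G[z]=\nabla f(X)^\top J(\delta)$. Taking expectations and integrating by parts,
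\[
\D(\cT f)[z]=\frac1\delta\,\E\big[(G-\E G)\,\xi^\top z\big]+\E\big[\nabla f(X)^\top J(\delta)\big].
\]
By Cauchy--Schwarz, this implies~\eqref{eq:gradient} once we show that $\E\|J(\delta)\|_X^2\le1/4$.

Since $\D(g^{-1/2})[z]=-\frac12\D g[z]$ at $x$, we have
\[
J(0)=z,\qquad\dot J(0)=-\frac z\delta-\frac12\Gamma(\xi,z).
\]
Here $\|\Gamma(\xi,z)\|\le\Lambda$, by~\eqref{eq:Gamma} and Lemma~\ref{lem:N}. So Lemma~\ref{lem:variation} gives
\[
\|J(\delta)\|_X\le e^{4\eta}\Big(\tfrac12\eta+\tfrac32\eta\big(1+\tfrac32\eta\big)\Big)\le2\eta e^{6\eta}.
\]
Put $\zeta=\Lambda/R$, so that $\eta\le\zeta/100$. Using $\zeta^2\le e^{2\zeta/e}$ and Lemma~\ref{lem:stability},
\[
\E\|J(\delta)\|_X^2\le\frac4{10^4}\,\E\big[\zeta^2e^{0.12\zeta}\big]\le\frac4{10^4}\,\E e^{\zeta}\le\frac{8e^3}{10^4}<\frac14 .
\]
This proves~\eqref{eq:gradient}. Its right side is bounded, so $\cT f\in\cF$.
\end{proof}

\section{Isoperimetry}\label{sec:iso}

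We need isoperimetry only in the form of Lemma~\ref{lem:poincare}. Bounds of this order appear in~\cite{LV18,GKV}. We derive it by applying the Brascamp--Lieb inequality at a slightly lower temperature and then changing the weight, as in the classical proof of Hardy's inequality by substitution. See~\cite{KM} for related weighted inequalities on convex sets.

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
Let $\beta=\alpha+1/\nu$ and $\mu\propto e^{-\beta\phi}$. This is a probability measure because a convex function on the bounded set $\cP$ is bounded below. Let $h=(f-c)e^{\phi/(2\nu)}$, with the constant $c$ chosen so that $\int h\,d\mu=0$. Then
\[
h^2e^{-\beta\phi}=(f-c)^2e^{-\alpha\phi},\qquad
\nabla h=\Big(\nabla f+\frac{f-c}{2\nu}\nabla\phi\Big)e^{\phi/(2\nu)} .
\]
In particular $h\in L^2(\mu)$. Theorem~\ref{thm:BL} with $V=\beta\phi$ says that $\beta\int h^2e^{-\beta\phi}\le\int|\nabla h|^2e^{-\beta\phi}$. Rewriting both sides as integrals against $\pi$, and using the triangle inequality and $|\nabla\phi|\le\sqrt\nu$, we get
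\[
\sqrt\beta\,\|f-c\|_\pi\le\sqrt{\cE(f)}+\frac1{2\sqrt\nu}\|f-c\|_\pi .
\]
Since $1/\sqrt\nu\le\sqrt\beta$, it follows that $\cE(f)\ge\frac\beta4\|f-c\|_\pi^2\ge\frac\beta4\Var_\pi f$.
\end{proof}

\end{document}
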